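\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\U}{{\cal U}}
\newcommand{\dU}{d_{\cal U}}
\newcommand{\db}{\bar d}
\newcommand{\pythia}{\textsc{Pythia8}}
\newcommand{\sla}[1]{#1\!\!\!/}
\renewcommand{\arraystretch}{1.3}

\title{\bf Spin and Dimension of Gravitons and Unparticles\\
from Real Emission at a Single Collider Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Large extra dimensions and unparticle models predict similar missing energy
spectra at hadron colliders, and these spectra also depend on the unknown UV
region of the effective theories. In this paper we show that the polarisation
of a recoiling $Z$ boson separates the models from their UV treatment. At leading
order, three polarised mono-$Z$ spectra at one collider energy uniquely determine
the spin and the scale dimension of the emitted state, for arbitrary parton
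distributions, truncation and continuous positive form factor. For spin 1 and 2
we derive explicit sum rules in which the parton distributions and any
$\hat s$-dependent UV factor cancel. For $n$ extra dimensions and $p_T\gg m_Z$,
the $p_T^2$-weighted fraction of $Z$ bosons polarised normal to the event plane is
$12/[(n+4)(n+6)]$. We also correct the published matrix element for scalar
unparticle emission, which lacks the term that dominates at large $p_T$.
\end{abstract}

\section{Introduction}

In models with large extra dimensions (LED)~\cite{add}, gravitons ($G$) are emitted
with an effectively continuous mass spectrum, whose power is set by the number of
extra dimensions, $n$. Unparticles ($\U$)~\cite{geo} have a spectrum of the same
form, with a power set by a scale dimension, $\dU$. Ask {\it et al.}~\cite{ask,ask0}
used this to build a common implementation of the two models in \pythia, with
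several options for the UV region. One of its purposes is to help identify the
origin of a missing energy signal.

This identification is difficult at a hadron collider, where neither the invisible
mass nor the partonic energy $\sqrt{\hat s}$ is measured. The shape of the mono-jet
spectrum depends only weakly on $n$ and $\dU$~\cite{ask,riz}, and the established
proposal for measuring $n$ is to compare two collider energies~\cite{vac,rup}. A
gravitational form factor interferes with such an energy scan~\cite{hew}. Methods
based on the slope of the spectrum~\cite{riz}, or on unfolding it~\cite{bae}, take
the parton distribution functions (PDF) and the energy dependence of the production
vertex as known.

The mono-$Z$ channel contains more information. Its unpolarised matrix elements were
obtained in~\cite{ck,cky}, and QCD corrections to the graviton process in~\cite{nlo}.
The $Z$ decays isotropically in~\cite{ask}, but the decay correlations have been
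included numerically in~\cite{hrz}. The closest earlier study is that of Yang and
Li~\cite{yang}. They computed the lepton angular coefficients numerically for
benchmark mediators of fixed mass and a given PDF set, and found spin 1 and spin 2 to
look similar.

This paper extends the common description of~\cite{ask} to a polarised $Z$ and uses it
to remove the dependence on the PDFs and on the UV region. The results, which to our
knowledge are new, are:
\begin{itemize}
\item explicit sum rules for $n$ and $\dU$ at large $p_T$, valid also with cuts on the
$Z$ momentum;
\item a proof, with the full $Z$ mass dependence, that the spin and $\dU$ are uniquely
determined at one collider energy, which covers all four UV options of~\cite{ask};
\item a reconstruction of the $\hat s$-dependent UV weight from the same data;
\item a corrected matrix element for $f\bar f\to Z\U$ with a scalar unparticle.
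\end{itemize}
All results are analytic. As in~\cite{ask}, they refer to the leading order hard
process with massless quarks, and the $Z$ is taken on shell.

Sec.~\ref{sec:common} gives the conventions, the matrix elements and the assumptions
about the UV region. The sum rules are derived in Sec.~\ref{sec:sum} and the exact
results in Sec.~\ref{sec:exact}. Sec.~\ref{sec:beyond} discusses their limitations.
The appendices contain the amplitude calculation and the correction to the scalar
process.

\section{Common Description of the Processes}\label{sec:common}

\subsection{Parameter Conventions}

We consider $q(p_1)\bar q(p_2)\to Z(k)+\U/G(P_\U)$ with the interactions used
in~\cite{ask,cky}. A state of spin $J=0$ couples to $\bar qq$, one of spin $J=1$ to a
quark current of any chirality, and one of spin $J=2$ to the energy-momentum tensor.
The mass is distributed as $(P_\U^2)^{\dU-2}dP_\U^2$, with any $\dU>1$. LED gravitons
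correspond to $J=2$ and
\begin{equation}
\db\equiv\dU-1=n/2 .
\end{equation}

The incoming partons have energies $Q_\pm/2$, so that $\hat s=Q_+Q_-$. The $Z$ has
rapidity $y$, transverse mass $m_T=(p_T^2+m_Z^2)^{1/2}$ and light-cone momenta
$k_\pm=m_Te^{\pm y}$. We use the dimensionless variables
\begin{equation}
a=\frac{k_+}{Q_+},\quad b=\frac{k_-}{Q_-},\quad p=\frac{p_T}{\sqrt{\hat s}},\quad
m=\frac{m_Z^2}{\hat s},\quad x=\frac{P_\U^2}{\hat s},\quad \Delta=1-m .
\end{equation}
The Mandelstam variables in units of $\hat s$ are $t=m-b<0$ and $u=m-a<0$. With $w=tu$,
\begin{equation}\label{eq:kin}
x=\Delta+t+u,\qquad p^2=ab-m=w-mx,\qquad (1-a)(1-b)=x+p^2 .
\end{equation}
We also define $f_t=-p^2/t$ and $f_u=-p^2/u$. Both lie in $[0,1]$, since
$-t=p^2+(1-a)b$ and $-u=p^2+(1-b)a$.

The $Z$ polarisation is referred to the Collins-Soper axes~\cite{cs}, labelled
$i=1,2,3$, where axis 2 is normal to the plane of the beams and the $Z$. Let $d\sigma_i$
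be the cross section for linear polarisation along axis $i$, and let
$d\sigma=\sum_id\sigma_i$. For a density matrix $\rho$, the part of the decay
distribution that is even in the rest frame lepton direction $\hat\ell$ is
$\frac{3}{8\pi}(1-\sum_{ij}\rho_{ij}\hat\ell_i\hat\ell_j)$. It follows that
$\langle2-5\hat\ell_i^2\rangle=\rho_{ii}$, so each $d\sigma_i$ is measured by weighting
the events. The weight for $d\sigma_2$ is
\begin{equation}\label{eq:Y}
Y=2-20\,\ell_\perp^2/m_Z^2 ,
\end{equation}
where $\ell_\perp$ is the laboratory momentum of either lepton normal to the event plane.

\subsection{Polarised Matrix Elements}

Let $H_i$ be the squared matrix element for polarisation $i$, summed over the other
spins, and let $H=\sum_iH_i$. Overall factors that depend only on $\hat s$ and the quark
flavour are dropped. The following expressions are derived in the first appendix.

For $J=0$, in terms of the $Z$ couplings $g_V=g_L+g_R$ and $g_A=g_L-g_R$ of the quark,
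\begin{equation}\label{eq:H0}
\begin{aligned}
H_1&=\frac{p^2}{2m\,ab}\Big[g_V^2\Big(\frac bt-\frac au\Big)^2
      +g_A^2\Big(\frac bt+\frac au\Big)^2\Big],\\
H_2&=\frac{1}{2p^2}\big[g_V^2(f_t+f_u)^2+g_A^2(f_t-f_u)^2\big],\\
H_3&=\frac{1}{2ab}\big[g_V^2(2-f_t-f_u)^2+g_A^2(f_t-f_u)^2\big].
\end{aligned}
\end{equation}
For $J=1$,
\begin{equation}\label{eq:H1}
\begin{gathered}
H_2=2p^2\Big(\frac1{t^2}+\frac1{u^2}\Big)+\frac{4m}{w},\qquad H_1=\frac{m}{ab}H_2,\\
ab\,H_3=4(1-f_t)^2+4(1-f_u)^2-p^2H_2 .
\end{gathered}
\end{equation}
For $J=2$, with $S=\Delta(\Delta-x)/w-2$ and $K=1+m+x+mx\Delta/w$,
\begin{align}
\Delta^2H_2&=xp^2(S+2)^2+\frac{2xm\Delta}{w}(1+3m+x\Delta)\nonumber\\
&\quad+4-8w+4x^2-2x(1-6m+m^2)+\tfrac{20}{3}m^2,\label{eq:H22}\\
\Delta^2\Big(\frac{ab}{m}H_1-H_2\Big)&=8p^2\Big[\frac{2m+p^2}{3}-xS\Big],\label{eq:H21}\\
\Delta^2ab\,H_3&=\frac{2p^2ab}{w}\big[x\Delta^2-4(x+p^2)\big]+x(t-u)^2(K-x)^2\nonumber\\
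&\quad+4\big[x^4+x^2(\Delta-x)K+wK^2\big].\label{eq:H23}
\end{align}
Every $H_i$ is symmetric under $a\leftrightarrow b$. It is therefore not necessary to
know which beam supplied the quark.

For $m\to0$ we have $w=ab=p^2$ and $x=1-a-b$. For $J=1,2$ the function $H_1$ then
vanishes and
\begin{equation}\label{eq:massless}
wH=c_JU_J,\qquad w(H-2H_2)=2c_J\,x^J,
\end{equation}
where $c_1=4$, $c_2=2$ and
\begin{equation}\label{eq:U}
U_1(x,w)=1+x^2-2w=(a+x)^2+(b+x)^2,\qquad U_2(x,w)=(x+4w)\,U_1 .
\end{equation}
The functions $U_1/w$ and $U_2/w$ reproduce the unpolarised mono-photon matrix elements
of~\cite{cky} and~\cite{grw}.

\subsection{Treatment of the UV Region}\label{sec:uv}

Since $dt\,dx=da\,db$, the hadronic cross sections have the form
\begin{equation}\label{eq:xs}
d\sigma_i=\sum_f W_f(dQ_+,dQ_-)\;F\;x^{\dU-2}H_i\;da\,db .
\end{equation}
The weight $W_f$ contains the PDFs and couplings of flavour $f$, the scale $M_D$ or
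$\Lambda_\U$, and every factor that depends on $\hat s$ alone. The factorisation scale is
any function of $\hat s$. We assume only that the $W_f$ are non-negative measures, that
they vanish above the collider energy, and that they are finite above any positive
threshold in $\hat s$. The factor $F$ allows for a form factor with another argument. It
is a continuous, strictly positive function of $\hat s$, $m_T$ and the $Z$ rapidity $y^*$
in the parton frame, and it is common to all polarisations.

The options {\tt CutOffmode = 0} and {\tt 1} of~\cite{ask}, a sharp cut on $\hat s$, and
the form factor of~\cite{hew} with $\mu^2=\hat s$ all have $F=1$. The remaining scale
choices in {\tt CutOffmode = 2} and {\tt 3} give a non-trivial $F$.
Sec.~\ref{sec:ident} allows any $F$, while Secs.~\ref{sec:sum} and~\ref{sec:weight}
assume $F=1$.

With this freedom the $Z$ momentum alone cannot identify the model. For $m\to0$ and $F=1$,
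the distribution of $(k_+,k_-)$ is the multiplicative convolution $W*\Phi$ of
$W=\sum_fW_f$ with $\Phi=x^{\dU-2}H\,da\,db$. Take two models with $J\in\{1,2\}$ and
kernels $\Phi$ and $\Phi'$, and give them the admissible weights $W_0*\Phi'$ and
$W_0*\Phi$. Both then predict exactly $W_0*\Phi*\Phi'$. The decay angles are needed to
break this degeneracy.

\section{Real Emission, Sum Rules at Large Transverse Momentum}\label{sec:sum}

This section concerns gravitons and vector or tensor unparticles, $J=1,2$, with $F=1$.
It uses the standard factorisation of a convolution under Mellin moments. The point is
that the polarised and unpolarised cross sections contain the same unknown weight.

\subsection{Polarisation Moments}

{\it In the limit $m_Z\to0$, for all $\nu_\pm>0$ for which the moments converge,}
\begin{equation}\label{eq:moment}
\frac{\int k_+^{\nu_+}k_-^{\nu_-}\,(d\sigma-2\,d\sigma_2)}
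     {\int k_+^{\nu_+}k_-^{\nu_-}\,d\sigma}
=\frac{{\cal N}_J(\nu_+,\nu_-)}{{\cal D}_J(\nu_+,\nu_-)} ,
\end{equation}
{\it independently of the $W_f$.} Here $\Sigma=\nu_++\nu_-+\db$ and
\begin{equation}\label{eq:poly}
\begin{aligned}
{\cal N}_1&=2\db\,(\Sigma+1),\\
{\cal D}_1&=\textstyle\sum_\pm(\nu_\pm+\db)(\nu_\pm+\db+1),\\
{\cal N}_2&=2\db\,(\db+1)(\Sigma+2)(\Sigma+3),\\
{\cal D}_2&=\big[\db\,(\Sigma+3)+4\nu_+\nu_-\big]
            \textstyle\sum_\pm(\nu_\pm+\db+1)(\nu_\pm+\db+2).
\end{aligned}
\end{equation}

To prove this, insert Eq.~(\ref{eq:massless}) in Eq.~(\ref{eq:xs}). The factor
$\int Q_+^{\nu_+}Q_-^{\nu_-}dW$ cancels in the ratio. What remains is
$\langle2x^J\rangle/\langle U_J\rangle$, where the averages refer to the Dirichlet
density $a^{\nu_+-1}b^{\nu_--1}x^{\db-1}$ on $a+b+x=1$. With
$(z)_j=z(z+1)\cdots(z+j-1)$, the Dirichlet integral gives
\begin{equation}
\begin{aligned}
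\langle x^J\rangle&=\frac{(\db)_J}{(\Sigma)_J},&
\langle(a+x)^2\rangle&=\frac{(\nu_++\db)_2}{(\Sigma)_2},\\
\langle x(a+x)^2\rangle&=\frac{\db\,(\nu_++\db+1)_2}{(\Sigma)_3},\qquad&
\langle ab(a+x)^2\rangle&=\frac{\nu_+\nu_-(\nu_++\db+1)_2}{(\Sigma)_4}.
\end{aligned}
\end{equation}
Adding the terms with $a\leftrightarrow b$ according to Eq.~(\ref{eq:U}) yields
Eq.~(\ref{eq:poly}).

For $\nu_\pm=\nu$ the events are weighted by $p_T^{2\nu}$. The case $\nu=1$ reduces to
\begin{equation}\label{eq:simple}
\frac{\langle p_T^2\,Y\rangle}{\langle p_T^2\rangle}=
\begin{cases}
\dfrac{12}{(n+4)(n+6)}&\text{for LED gravitons,}\\[3mm]
\dfrac{1}{\dU(\dU+1)}&\text{for vector unparticles.}
\end{cases}
\end{equation}
Table~\ref{tab:mom} shows that this ratio changes by a factor 2.5 between $n=2$ and $n=6$.
A larger dimension favours a heavier invisible state at given $\hat s$. The $Z$ is then
softer, and soft radiation is polarised in the event plane. At large $\nu$,
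Eq.~(\ref{eq:moment}) behaves as $2\db/\nu$ for $J=1$ and as $\db(\db+1)/\nu^2$ for $J=2$,
so no two models share all their moments.

\begin{table}[tb]
\centering
\begin{tabular}{c|ccccc|ccc}
&\multicolumn{5}{c|}{LED gravitons, $n$}&\multicolumn{3}{c}{Vector unparticles, $\dU$}\\
&2&3&4&5&6&1.1&1.5&1.9\\\hline
$\nu=1$&0.250&0.190&0.150&0.121&0.100&0.433&0.267&0.181\\
$\nu=2$&0.383&0.332&0.288&0.251&0.220&0.461&0.343&0.265
\end{tabular}
\caption{\small The ratio $\langle p_T^{2\nu}Y\rangle/\langle p_T^{2\nu}\rangle
=(1-{\cal N}_J/{\cal D}_J)/2$, evaluated from Eq.~(\ref{eq:poly}).}
\label{tab:mom}
\end{table}

\subsection{Selection Cuts and Mass Corrections}

The moments extend over all $p_T$ and $y$. Because their ratio is a rational function,
they can be turned into relations inside any selected region. Let $\varphi(k_+,k_-)$ be
smooth, with support in a compact region $\Omega$ in which $p_T\ge p_0$, and define
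\begin{equation}
\varphi_{\cal N}={\cal N}_J(k_+\partial_{k_+},k_-\partial_{k_-})\,\varphi,\qquad
\varphi_{\cal D}={\cal D}_J(k_+\partial_{k_+},k_-\partial_{k_-})\,\varphi .
\end{equation}
Let $\|\varphi\|$ be the largest absolute value of these two functions and of their first
derivatives with respect to $\ln k_\pm$. Put $\delta_0=m_Z^2/p_0^2$, and let $\Omega'$ be
the region obtained from $\Omega$ by multiplying $k_\pm$ by factors between 1 and
$1+\delta_0$.

{\it There are numerical constants $c,C>0$, independent of $W_f$, $\dU$ and $\varphi$,
such that for $\delta_0\le c$}
\begin{equation}\label{eq:local}
\Big|\int\varphi_{\cal D}\,(d\sigma-2\,d\sigma_2)-\int\varphi_{\cal N}\,d\sigma\Big|
\le C\,\frac{m_Z^2}{p_0^2}\,\|\varphi\|\,\sigma(\Omega') .
\end{equation}

Since $W$ is non-negative, it is enough to prove this at fixed $Q_\pm$. The Dirichlet
integrals above also hold for complex $\nu_\pm$ with positive real part. Write $\varphi$ as
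an inverse Mellin transform along ${\rm Re}\,\nu_\pm=1$. Its transform decreases faster than
any power, so the integrations can be exchanged. For any $Q'_\pm>0$ this gives
\begin{equation}\label{eq:ident}
\int\frac{da'\,db'}{w'}\,x'^{\,\dU-2}
\Big[2x'^J\varphi_{\cal D}(k')-U_J(x',w')\,\varphi_{\cal N}(k')\Big]=0,
\end{equation}
where $x'=1-a'-b'\ge0$, $w'=a'b'$ and $k'=(Q'_+a',Q'_-b')$.

For a massive $Z$ choose $a'=-u/\Delta$, $b'=-t/\Delta$ and $Q'_\pm=\Delta Q_\pm$. Then
$x=\Delta x'$ and $w=\Delta^2w'$, so $x^{\dU-2}da\,db/w$ is exactly a constant times the
measure in Eq.~(\ref{eq:ident}). With $\delta=m/w$,
\begin{equation}\label{eq:shift}
k_+=k'_+(1+\delta|t|),\qquad k_-=k'_-(1+\delta|u|).
\end{equation}
If $k\in\Omega$, then $p_T\ge p_0$. If $k'\in\Omega$, then $\hat sw\ge p_0^2+m_Z^2$, and
$p^2=w-mx$ again gives $p_T\ge p_0$. Every point that contributes to either
Eq.~(\ref{eq:local}) or Eq.~(\ref{eq:ident}) is therefore physical, has $\delta\le\delta_0$,
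and has $k\in\Omega'$.

Now substitute $m=\delta w$, $p^2=w(1-\delta x)$ and $ab=w[1+\delta(1-x)]$ in
Eqs.~(\ref{eq:H1})--(\ref{eq:H23}). For $\delta\le1$ we have $\Delta\ge3/4$, because
$w\le1/4$. For $J=1$, each $wH_i$ is a smooth function of $(t,u,\delta)$ on a compact
domain. For $J=2$, each $wH_i$ is $x$ times such a function plus $w$ times another. Since
$U_1\ge1/2$ and $U_2\ge(x'+4w')/2$, in both cases
\begin{equation}
wH=c_JU_J(x',w')\,[1+O(\delta)],\qquad
w(H-2H_2)=2c_Jx'^J+O(\delta)\,U_J(x',w'),
\end{equation}
with numerical constants in the error terms. By Eq.~(\ref{eq:shift}), replacing $k'$ by $k$
changes $\varphi_{\cal N}$ and $\varphi_{\cal D}$ by at most $2\delta\|\varphi\|$. For small
$\delta_0$ the two integrands thus differ by at most a constant times
$\delta_0\|\varphi\|\,wH$, which proves Eq.~(\ref{eq:local}).

\section{Real Emission, Full $Z$ Mass Dependence}\label{sec:exact}

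No expansion in $m_Z$ is made in this section. The cross sections are integrated over
rapidity and restricted to $p_T>p_0$, for an arbitrary cut $p_0\ge m_Z$.

At fixed $\hat s$ the largest value of $m_T$ is $E=(\hat s+m_Z^2)/(2\sqrt{\hat s})$, which
increases with $\hat s$, and $P_\U^2=2\sqrt{\hat s}\,(E-m_T\cosh y^*)$. We introduce
\begin{equation}\label{eq:vars}
\eta=E-m_T,\qquad v=\sinh\frac{y^*}{2}=\zeta\sqrt{\frac{\eta}{2m_T}},\qquad
P_\U^2=2\sqrt{\hat s}\;\eta\,(1-\zeta^2),
\end{equation}
with $-1\le\zeta\le1$. Up to a smooth positive factor,
\begin{equation}\label{eq:meas}
x^{\dU-2}\,da\,db\;\propto\;\eta^{\dU-3/2}(1-\zeta^2)^{\dU-2}\,d\eta\,d\zeta .
\end{equation}
The $H_i$ are rational and symmetric in $a$ and $b$, and
$\sqrt{\hat s}=m_T\cosh y^*+(m_T^2\cosh^2y^*-m_Z^2+P_\U^2)^{1/2}$. Hence they are smooth
functions of $m_T$, $P_\U^2$ and $v^2$ for $p_T\ge p_0$. At $\eta=0$ one has $x=0$,
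$a=b=(1+m)/2$ and $p=-t=-u=\Delta/2$, and $H_2$ is positive there for all three spins. We
use that $0<|g_V|\le|g_A|$ for all quarks.

\subsection{Spin and Scale Dimension}\label{sec:ident}

{\it Consider two models of the form~(\ref{eq:xs}), each with its own $J\in\{0,1,2\}$,
$\dU>1$, $W_f$ and $F$. If their three spectra $d\sigma_i/dp_T$ agree for $p_T>p_0$ and do
not all vanish there, then they have the same $J$ and the same $\dU$.}

We prove this by expressing $J$ and $\dU$ through the spectra. The upper end $E_*$ of the
observed $m_T$ spectrum is also the upper end of the support of $W$ in the variable $E$. It
fixes the corresponding value $\hat s_*$. Weight the events by $m_T^N$ and let $N\to\infty$.
For any $\epsilon>0$, events with $E<E_*-\epsilon$ are exponentially suppressed, because the
region $m_T>E_*-\epsilon/2$ has a positive cross section.

For the remaining events $m_T^N=E^N(1-\eta/E)^N$. By Eq.~(\ref{eq:meas}) and dominated
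convergence, $N\eta/E$ tends to a gamma distribution with mean $\dU-1/2$, together with its
moments and uniformly in $E$. In the limit $\zeta$ is independent of it, with
$\langle\zeta^2\rangle=1/(2\dU-1)$. Continuous positive factors such as $F$ and $H_2$ do not
affect these limits. With the weight $m_T^Nd\sigma_2$, Eq.~(\ref{eq:vars}) therefore gives
\begin{equation}\label{eq:lap}
N\langle P_\U^2\rangle\to(\hat s+m_Z^2)(\dU-1),\qquad
N\langle v^2\rangle\to\tfrac14,\qquad N\langle\eta^2\rangle\to0,
\end{equation}
at fixed $E$ and flavour, and uniformly in both.

The spin follows from the measurable ratio
\begin{equation}
{\cal R}_N=\frac{\int m_T^N\,(m_T^2/m_Z^2)\,d\sigma_1}{\int m_T^N\,d\sigma_2}.
\end{equation}
This is the average of $abH_1/(mH_2)$, whose value at $\eta=0$ is
\begin{equation}\label{eq:spin}
\frac{abH_1}{mH_2}=
\begin{cases}
\dfrac{g_A^2}{g_V^2}\,\dfrac{m_T^2\,\hat s}{m_Z^4}>2&(J=0),\\[3mm]
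1&(J=1),\\[1mm]
1+\dfrac{\Delta^2(1+6m+m^2)}{12+24m+28m^2}\in\big(1,\tfrac54\big)&(J=2).
\end{cases}
\end{equation}
The three ranges are disjoint, so $\liminf{\cal R}_N$ determines $J$.

To find the dimension, take $j=3$ for $J=0,1$ and $j=1$ for $J=2$, and expand
\begin{equation}\label{eq:exp}
H_j/H_2=r_0(m_T)+r_1(m_T)\,P_\U^2+r_2(m_T)\,v^2+O(\eta^2).
\end{equation}
The coefficients are known once $J$ is known, and they do not depend on $\dU$. By
Eq.~(\ref{eq:lap}),
\begin{equation}\label{eq:dim}
N\,\frac{\int m_T^N\,(d\sigma_j-r_0\,d\sigma_2)}{\int m_T^N\,d\sigma_2}
=r_1(E_*)\,(\hat s_*+m_Z^2)(\dU-1)+\tfrac14\langle r_2(E_*)\rangle+o(1),
\end{equation}
where the remaining average is over flavour. This determines $\dU$, provided that $r_0$ and
$r_1$ are flavour independent, that $r_1\neq0$, and that $\langle r_2\rangle$ is known. We
check these conditions for each spin.

For $J=1$ there is no flavour dependence. At $v=0$, Eq.~(\ref{eq:H1}) gives
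$H_3/H_2=(p_T^2+2P_\U^2)/m_T^2$, so $r_1=2/m_T^2$.

For $J=0$, Eq.~(\ref{eq:H0}) at $v=0$ gives $H_3/H_2=1+P_\U^2/p_T^2$ for every flavour, so
$r_1=1/p_T^2$. Since $(f_t-f_u)^2=O(v^2)$, the coefficient $r_2$ is a polynomial of first
degree in $g_A^2/g_V^2$. The required average is itself measured, because
Eq.~(\ref{eq:spin}) gives
$\langle g_A^2/g_V^2\rangle={\cal R}_N\,m_Z^4/(E_*^2\hat s_*)+o(1)$.

For $J=2$ there is again no flavour dependence. Write $H_1/H_2=(m_Z^2/m_T^2)(1+X_1/X_2)$,
where $X_1$ and $X_2$ are the right-hand sides of Eqs.~(\ref{eq:H21}) and~(\ref{eq:H22}).
Both are positive at $\eta=0$. At $v=0$ we have $\sqrt{\hat s}=m_T+(p_T^2+P_\U^2)^{1/2}$.
Increasing $P_\U^2$ from zero at fixed $m_T$ therefore gives $dm=-2m\,dx/\Delta$,
$dp^2=-2p^2dx/\Delta$ and $dw=dp^2+m\,dx$. Using $S=2$ and $w=p^2=\Delta^2/4$,
\begin{equation}
\frac{d\ln X_1}{dx}=-\frac4\Delta-\frac{6}{2m+p^2}<0,\qquad
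\frac{dX_2}{dx}=(3-m)\Big(2\Delta+\frac{8m}{3\Delta}\Big)>0 .
\end{equation}
Hence $r_1<0$, which completes the proof.

\subsection{Exact Sum Rules and the UV Weight}\label{sec:weight}

Let $J=1$ or 2, $F=1$ and $m_0=(p_0^2+m_Z^2)^{1/2}$.

{\it For every smooth $\varphi(m_T)$ that vanishes near $m_0$ there is a continuous
$\psi(m_T)$, independent of the $W_f$, such that}
\begin{equation}\label{eq:exact}
\int\varphi\,d\sigma_2=\int\psi\,d\sigma .
\end{equation}
{\it Moreover, once $J$ and $\dU$ are known, $d\sigma/dp_T$ determines the distribution of
$W$ in $\hat s$ throughout the range $E>m_0$.}

After the integration over $\zeta$, Eq.~(\ref{eq:meas}) gives
$\int\psi\,d\sigma=\int{\cal K}\psi\,dW$, with
\begin{equation}
({\cal K}\psi)(E)=\int_{m_0}^E(E-m_T)^{\gamma-1}h(E,m_T)\,\psi(m_T)\,dm_T,\qquad
\gamma=\dU-\tfrac12 .
\end{equation}
Here $h$ is smooth and $h(E,E)>0$. The cross section $d\sigma_2$ defines an operator
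${\cal K}_2$ of the same form.

The equation ${\cal K}\psi=g$ has a continuous solution for every smooth $g$ that vanishes
near $m_0$. This is the classical reduction of an Abel equation~\cite{abel}. Choose an
integer $l>\gamma$ and apply the Riemann-Liouville integral ${\cal I}^{l-\gamma}$, which is
injective. The kernel becomes $(E-m_T)^{l-1}\tilde h$, where
\begin{equation}
\tilde h(E,m_T)=\frac{1}{\Gamma(l-\gamma)}\int_0^1dz\,(1-z)^{l-\gamma-1}z^{\gamma-1}\,
h\big(m_T+z(E-m_T),m_T\big)
\end{equation}
is smooth and positive at $m_T=E$. Both sides now vanish at $m_0$ together with their first
$l-1$ derivatives. The equation is therefore equivalent to its $l$-th derivative,
\begin{equation}
(l-1)!\,\tilde h(E,E)\,\psi(E)+\int_{m_0}^E\partial_E^l\big[(E-m_T)^{l-1}\tilde h\big]\,
\psi\,dm_T=\partial_E^l\,{\cal I}^{l-\gamma}g .
\end{equation}
This is a Volterra equation of the second kind with a continuous kernel, and its Neumann
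series converges to a continuous solution.

The choice $g={\cal K}_2\varphi$ gives Eq.~(\ref{eq:exact}). For a general $g$ one obtains
$\int g\,dW=\int\psi\,d\sigma$, which determines the distribution of $W$ in $E$. If the PDFs
and the relative quark couplings are supplied at this last step, the UV factor follows as a
function of $\hat s$, multiplied by the overall coupling. For LED gravitons, $M_D$ is then
fixed if the selected range includes energies at which the UV factor is known to be one.

\section{Effects Beyond the Hard Process}\label{sec:beyond}

The results use the fact that only $q\bar q$ annihilation contributes at leading order.
Collinear initial state radiation changes only the $W_f$. Hard radiation and gluon initiated
channels give corrections of order $\alpha_s$, which are not calculated here and need not be
independent of the PDFs. Off-shell $Z/\gamma^*$ effects and graviscalars are left out. A UV
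completion that changes the spin structure of the vertices lies outside Eq.~(\ref{eq:xs}).

The weight $Y$ assumes that backgrounds have been subtracted and that the lepton acceptance
has been corrected for. Its variance is $(17-2\rho_{22})/7-\rho_{22}^2\approx2.3$ per event.
Resolving the entries of Table~\ref{tab:mom} therefore needs at least thousands of signal
events, and the method is meant for characterising an established signal. The large-$N$
limit in Sec.~\ref{sec:ident} proves uniqueness but is not an efficient estimator.
Eqs.~(\ref{eq:local}) and~(\ref{eq:exact}) are the relations suited to a fit.

\section{Conclusions}

The momentum spectrum of a $Z$ recoiling against a graviton or an unparticle mixes the
properties of the emitted state with the PDFs and the UV behaviour of the effective theory.
At leading order the lepton angles separate them. One collider energy determines both the
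spin and the scale dimension, and hence the number of extra dimensions, without knowing which
of the UV options of \pythia\ applies or what its parameters are. For spin 1 and 2, when the
UV factor depends only on $\hat s$, the dimension obeys explicit sum rules and the UV weight
can itself be reconstructed. The polarised matrix elements have been given in closed form for
all three spins, including a correction to the scalar process.

\appendix
\section*{Appendix - Polarised Amplitudes}

We set $\hat s=1$ and write a vector $V=\alpha_Vp_1+\beta_Vp_2+V_\perp$ as
$(\alpha_V,\beta_V,V_R,V_L)$, with $V_{R,L}=V_x\pm iV_y$ and $V^2=\alpha_V\beta_V-V_RV_L$. Then
$k=(a,b,p,p)$ and $q\equiv P_\U=(1-a,1-b,-p,-p)$. The Collins-Soper axes are
\begin{equation}
e_1=\sqrt{\frac{m}{ab}}\,\Big[(0,0,1,1)+\frac pm\,k\Big],\qquad e_2=(0,0,i,-i),\qquad
e_3=\frac{(a,-b,0,0)}{\sqrt{ab}} .
\end{equation}
Represent $V$ by the matrix
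$\left(\begin{smallmatrix}\alpha_V&V_L\\V_R&\beta_V\end{smallmatrix}\right)$, with adjugate
$\tilde V$. For one quark chirality the spinor chains are, up to overall phases,
\begin{equation}
\bar v\sla{V}u=V_L,\qquad
\bar v\sla{V}_1\sla{V}_2\sla{V}_3u=(V_1\tilde V_2V_3)_{12},\qquad
\bar v\sla{V}_1\sla{V}_2u=(\tilde V_1V_2)_{22}.
\end{equation}
The other chirality follows by reflection in the event plane, which does not change the $H_i$
apart from the couplings. The internal quark momenta are $p_1-k$ and $k-p_2$.

\paragraph{Spin 0.} The scalar vertex flips the chirality, so the two diagrams contain
different $Z$ couplings, $(g_1,g_2)=(g_L,g_R)$ or $(g_R,g_L)$. For $Z$ polarisation $e$,
\begin{equation}
{\cal M}(e)=\frac{g_1}{t}\big[p\,e_L+(1-a)\beta_e\big]
           -\frac{g_2}{u}\big[p\,e_R+(1-b)\alpha_e\big].
\end{equation}
In particular ${\cal M}(k)=g_2-g_1$, and
\begin{equation}
\begin{gathered}
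{\cal M}(e_1)=\frac{p}{\sqrt{m\,ab}}\Big(\frac{g_1b}{t}-\frac{g_2a}{u}\Big),\qquad
{\cal M}(e_2)=\frac ip\,(g_1f_t+g_2f_u),\\
{\cal M}(e_3)=\frac{g_1(1-f_t)+g_2(1-f_u)}{\sqrt{ab}} .
\end{gathered}
\end{equation}
Squaring and adding the two chiralities gives Eq.~(\ref{eq:H0}).

\paragraph{Spin 1.} Let the invisible state have polarisation $\varepsilon=(\alpha,\beta,R,L)$.
The amplitude is ${\cal M}=T_t+T_u$, with
\begin{equation}
T_t=e_LX_t+\frac{\beta_e}{t}\big[p\alpha+(1-a)L\big],\qquad
T_u=e_LX_u-\frac{\alpha_e}{u}\big[p\beta+(1-b)L\big],
\end{equation}
where $X_t=(pL-b\alpha)/t$ and $X_u=(a\beta-pL)/u$. It vanishes for $e=k$, and
\begin{equation}
\sqrt{ab/m}\;{\cal M}(e_1)=i{\cal M}(e_2)=X_t+X_u,\qquad
\sqrt{ab}\;{\cal M}(e_3)=2L+p(X_t-X_u).
\end{equation}
It also vanishes for $\varepsilon=q$, so the polarisations can be summed with $-g^{\mu\nu}$.
This defines a Hermitian product of linear forms in $\varepsilon$, whose non-zero entries are
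$(\alpha,\beta)=-2$ and $(L,L)=(R,R)=2$. Thus
\begin{equation}
(X_t,X_t)=\frac{2p^2}{t^2},\quad(X_u,X_u)=\frac{2p^2}{u^2},\quad(X_t,X_u)=\frac{2m}{w},\quad
(L,X_t)=\frac{2p}{t},\quad(L,X_u)=-\frac{2p}{u},
\end{equation}
and Eq.~(\ref{eq:H1}) follows.

\paragraph{Spin 2.} The polarisation tensors are spanned by $\varepsilon^\mu\varepsilon^\nu$ with
$\varepsilon^2=\varepsilon\cdot q=0$. For these,
\begin{equation}
\varepsilon^\mu\varepsilon^\nu T_{\mu\nu}
=\tfrac i2\,\bar\psi\,\sla{\varepsilon}\,(\varepsilon\cdot\overleftrightarrow{D})\,\psi
-(\varepsilon^\mu Z_{\mu\rho})^2+m_Z^2(\varepsilon\cdot Z)^2 .
\end{equation}
The two quark exchange diagrams, the contact diagram and the $s$-channel $Z$ diagram add up to a
constant times
\begin{equation}
{\cal G}(e)=-\alpha T_t+\beta T_u+\frac1\Delta\Big[(\alpha+\beta)^2e_L
-2(\alpha+\beta)(p\,\varepsilon\cdot e+L\,q\cdot e)-2xL\,\varepsilon\cdot e\Big].
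\end{equation}
A term proportional to $e\cdot k$, which vanishes for physical $e$, has been added so that
${\cal G}(k)=0$. Hence ${\cal G}(e_1)=\sqrt{m/ab}\,({\cal G}_L+{\cal G}_R)$,
${\cal G}(e_2)=-i({\cal G}_L-{\cal G}_R)$ and ${\cal G}(e_3)={\cal G}_3/\sqrt{ab}$. With
$A=1/t+1/\Delta$ and $B=1/u+1/\Delta$,
\begin{equation}
\begin{aligned}
{\cal G}_R&=xL^2/\Delta,\\
{\cal G}_L&=A\alpha(m\alpha-pL)+B\beta(m\beta-pL)
  +\big[2\alpha\beta+p(\alpha+\beta)R+xLR\big]/\Delta,\\
{\cal G}_3&=pbA\,\alpha^2-paB\,\beta^2
  -\big[p(a-b)\alpha\beta+(x^2-uK)\alpha L-(x^2-tK)\beta L\big]/\Delta .
\end{aligned}
\end{equation}

The spin sum uses $\frac12(\Pi^{\mu\rho}\Pi^{\nu\sigma}+\Pi^{\mu\sigma}\Pi^{\nu\rho})
-\frac13\Pi^{\mu\nu}\Pi^{\rho\sigma}$, with $\Pi^{\mu\nu}=-g^{\mu\nu}+q^\mu q^\nu/x$. For a
quadratic form ${\cal G}={\cal G}_{\mu\nu}\varepsilon^\mu\varepsilon^\nu$ write
$2{\cal G}_{\mu\nu}q^\mu\varepsilon^\nu=2\kappa\,q\cdot\varepsilon+x\lambda(\varepsilon)$, and put
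$\omega=\lambda(q)/2$ and $\theta=\kappa+\omega-{\cal G}^\mu{}_\mu$. All inverse powers of $x$ then
cancel, and the spin sum is
\begin{equation}
\langle{\cal G},{\cal G}'\rangle=({\cal G},{\cal G}')+\tfrac x2(\lambda,\lambda')
-\kappa\kappa'-\kappa\omega'-\kappa'\omega+\omega\omega'-\tfrac13\theta\theta' .
\end{equation}
The first term is evaluated on products of linear forms by
$(l_1l_2,l_3l_4)=\frac12[(l_1,l_3)(l_2,l_4)+(l_1,l_4)(l_2,l_3)]$. Differentiating the three forms at
$\varepsilon=q$ and using Eq.~(\ref{eq:kin}) gives
\begin{center}
\begin{tabular}{c|cccc}
&$\kappa$&$\lambda$&$\Delta\,\omega$&$\Delta\,{\cal G}^\mu{}_\mu$\\\hline
${\cal G}_R$&0&$-2pL/\Delta$&$p^2$&0\\
${\cal G}_L$&1&$(mA+1/\Delta)\alpha+(mB+1/\Delta)\beta-p(A+B)L$&$x+p^2$&$4-2x$\\
${\cal G}_3$&0&$pb\,\alpha/t-pa\,\beta/u-(a-b)(K-x)L/\Delta$&$p(a-b)$&$-2p(a-b)$
\end{tabular}
\end{center}
With $\Delta(A+B)=-S$ and $\Delta^2AB=(x+p^2)/w$ one finds
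\begin{equation}
\begin{aligned}
\Delta^2\langle{\cal G}_R,{\cal G}_R\rangle&=4x^2+4xp^2+\tfrac23p^4,\\
\Delta^2\langle{\cal G}_L,{\cal G}_R\rangle&=2p^2\big[\tfrac13(2m+p^2)-xS\big],\\
\Delta^2\langle{\cal G}_L,{\cal G}_L\rangle&=(8m^2-4p^2-2xm^2)(x+p^2)/w+2xmS+xp^2S^2\\
&\quad+4+2x+4xm-4p^2+\tfrac13(8mp^2-4m^2+2p^4).
\end{aligned}
\end{equation}
The combinations ${\cal G}_L\mp{\cal G}_R$ give Eqs.~(\ref{eq:H22}) and~(\ref{eq:H21}). In
$\langle{\cal G}_3,{\cal G}_3\rangle$ the three terms proportional to $p^2(a-b)^2/\Delta^2$ have
coefficients $2$, $1$ and $-3$ and cancel. The remainder is Eq.~(\ref{eq:H23}).

\section*{Appendix - Rate for Scalar Unparticle Emission}

Define $V_0=p^2(t^{-2}+u^{-2})$ and $I_0=(1-x/t)(1-x/u)$. The sum of the three terms in
Eq.~(\ref{eq:H0}) is
\begin{equation}\label{eq:scalar}
H=g_V^2\,(V_0+2I_0)+g_A^2\Big(V_0-2I_0+\frac{2\hat s}{m_Z^2}\Big).
\end{equation}
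In the same normalisation, the expression printed in the appendix of~\cite{ask} is
\begin{equation}
H^{\rm old}=(g_L^2+g_R^2)|A|^2=2(g_V^2+g_A^2)(V_0+2I_0).
\end{equation}
Apart from an overall factor of two, it corresponds to using the same $Z$ coupling in both
diagrams. It therefore lacks the longitudinal term $\hat s/m_Z^2$. This term arises because
$\bar qq$ is not an electroweak singlet, a mechanism known from dark matter effective
operators~\cite{bell}.

The size of the correction can be bounded at every phase space point. We have
$p^2V_0=f_t^2+f_u^2$ and $p^2I_0=(p^2/ab)(1-f_t)(1-f_u)\le(1-f_t)(1-f_u)\le1$. It follows that
$p^2(V_0+2I_0)\le1+(1-f_t-f_u)^2\le2$. For $\sin^2\theta_W=0.231$, all quarks satisfy
$g_A^2/(g_V^2+g_A^2)>2/3$. Hence, for $p_T^2\ge2m_Z^2$,
\begin{equation}
\frac{H}{H^{\rm old}}=\frac12+\frac{g_A^2}{g_V^2+g_A^2}\,\frac{1/m-2I_0}{V_0+2I_0}
\;\ge\;\frac{p_T^2}{3m_Z^2}-\frac16 .
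\end{equation}
The same bound holds for $d\sigma/dp_T$, for any $\dU$, PDFs and UV option. At $p_T=500$~GeV the
rate is at least 9.8 times that given by the printed formula. This process has been used to
interpret mono-$Z$ searches~\cite{cms}. The comparison made here is with the published formula
only, and neither the program code nor the experimental limits have been re-examined.

\end{document}
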